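\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\asdim}{asdim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\numberwithin{equation}{section}

\title[Large scale extensors via faces of a cube]{Large scale extensors and asymptotic dimension via faces of a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dydak and Mitra proved that a metric space $X$ of finite asymptotic dimension satisfies $\asdim(X)\le n$ if and only if all slowly oscillating functions from subsets of $X$ to the sphere $S^n$ have slowly oscillating extensions over $X$. We give a short, self-contained proof for all such spaces. The sphere is viewed as the boundary of a cube, and the $n+1$ coordinates of the cube are matched with the $n+1$ colors of a coloring of $X$. Neither nerves nor a quantitative form of the extension property are needed. The theorems of Dranishnikov--Keesling--Uspenskij and Dranishnikov on the dimension of the Higson corona follow. The proof also allows finiteness of $\asdim(X)$ to be weakened to asymptotic property C.
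\end{abstract}

\maketitle

\section{Introduction}

Gromov's \textbf{asymptotic dimension} \cite{Grom} is the large scale counterpart of covering dimension. By a theorem of Alexandroff, covering dimension can be detected by extending maps to spheres, and one expects a similar statement on the large scale.

For proper metric spaces $X$ such a statement comes from the \textbf{Higson corona} $\nu(X)$. Dranishnikov, Keesling and Uspenskij \cite{DKU} showed that $\dim\nu(X)\le\asdim(X)$, and Dranishnikov \cite{Dran} obtained equality when $\asdim(X)$ is finite. Dydak and Mitra \cite{DM} found a version for all metric spaces. They call $K$ a \textbf{large scale absolute extensor} of $X$ if slowly oscillating functions from subsets of $X$ to $K$ always have slowly oscillating extensions over $X$. Their main result \cite[Proposition 6.2]{DM} states that, if $\asdim(X)<\infty$ and $n\ge0$, then
$$S^n\text{ is a large scale absolute extensor of }X\iff\asdim(X)\le n.$$
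Our aim is a simpler proof of this equivalence (Theorem \ref{Main}).

The proof in \cite{DM} has three main stages. The extension property is first made quantitative, through a cycle of four equivalent conditions (Theorem 4.6 and Corollary 4.8 there). It is then translated into a statement about refining covers, by means of barycentric maps and Lipschitz estimates (Proposition 5.1). Finally it is promoted from $S^n$ to $S^{n+1}$ (Proposition 5.3). There are two earlier routes to the theorem on the corona. Dranishnikov \cite{Dran} uses Lipschitz maps to polyhedra, while Brodskiy and Dydak \cite{BrD} compare several auxiliary dimensions defined by refinements of covers.

We bypass all three stages. The inequality $\asdim(X)\le n$ means that, on every scale, $X$ has a coloring with $n+1$ colors whose monochromatic components are uniformly bounded. We take $S^n=\partial[-1,1]^{n+1}$ and assign one coordinate to each color.
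\begin{itemize}
\item To extend a function into the sphere, extend it into the cube and push it off the center by moving the $i$-th coordinate away from $0$ on the $i$-th color (Proposition \ref{Push}).
\item To reduce $n+2$ colors to $n+1$, send the $i$-th color to the face $z_i=-1$ for $0\le i\le n$, and extend into the sphere. Each point of the spare color lands on some face $z_i=\pm1$ and receives color $i$ (Proposition \ref{Drop}).
\end{itemize}
The intermediate results of \cite{DM} listed above have their own interest, and we neither use nor reprove them.

\subsection{Sources of the method}
Several ingredients are borrowed. Placing a sequence of counterexamples far apart, and treating alternate annuli in turn, both occur in \cite[Theorem 4.6]{DM}. Handling a whole color as one set, and lowering the dimension one unit at a time, occur in \cite[Proposition 6.2]{DM}. The statement of Lemma \ref{Tietze} is \cite[Corollary 4.9]{DM}, with another proof in \cite{DW}. We prove it by adapting the classical quotient formula for Tietze's theorem \cite[(4.5.1)]{Dieu}. Extending into a sphere by pushing off a point is the method of unstable values \cite[Chapter VI]{HW}. The use of opposite faces goes back to the Eilenberg--Otto theorem on partitions (see \cite{Eng}), and pairing them with colors is familiar from the game of Hex \cite{Gale}. Lemma \ref{Finite} is a compactness argument in the manner of de Bruijn and Erd\H{o}s \cite{dBE}. Our contribution is the direct passage between colorings and slowly oscillating functions in Section \ref{Cubes}.

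\section{Basic concepts}

This section fixes terminology and records some elementary facts. Throughout, $(X,d)$ is an arbitrary non-empty metric space and $n\ge0$ is an integer. We write $B(Y,r)=\{x\in X\mid\dist(x,Y)<r\}$, where $\dist(x,\emptyset)=\infty$.

\subsection{Slow oscillation}

\begin{Definition}
A function $f$ from $A\subset X$ to a metric space $K$ is \textbf{slowly oscillating} if for all $R,\epsilon>0$ there is a bounded set $B$ such that $d_K(f(x),f(y))\le\epsilon$ whenever $x,y\in A\setminus B$ and $d(x,y)\le R$. Continuity is not required.

$K$ is a \textbf{large scale absolute extensor} of $X$ if every such $f$, for every $A\subset X$, is the restriction of a slowly oscillating function $X\to K$.
\end{Definition}

Composing with a uniformly continuous map preserves slow oscillation. In particular, for compact $K$ only the topology of $K$ matters. We therefore give $\RR^{n+1}$ the norm $\|z\|=\max_{0\le i\le n}|z_i|$ and put
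$$S^n=\{z\mid\|z\|=1\}=\partial[-1,1]^{n+1}.$$

\subsection{Sparse sequences}

\begin{Definition}
A sequence $E_1,E_2,\ldots$ of bounded subsets of $X$ is \textbf{sparse} if $\dist(E_j,E_k)\ge k$ whenever $j<k$.
\end{Definition}

\begin{Lemma}\label{Sparse}
A function $f$ on the union of a sparse sequence is slowly oscillating if and only if, given $R,\epsilon>0$, for all large $k$ one has $d_K(f(x),f(y))\le\epsilon$ whenever $x,y\in E_k$ and $d(x,y)\le R$.
\end{Lemma}

\begin{proof}
A bounded set meets only finitely many $E_k$, which gives necessity. For sufficiency, discard the bounded set $E_1\cup\dots\cup E_m$ for a large $m\ge R$. Any two remaining points within distance $R$ lie in the same $E_k$.
\end{proof}

\subsection{Concepts related to colorings}

Recall that $\asdim(X)\le n$ if, for each $\lambda>0$, there is a uniformly bounded cover of $X$ such that each point lies in at most $n+1$ members and each ball $B(x,\lambda)$ lies in some member.

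\begin{Definition}
Let $r\ge0$. An \textbf{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. Two points of $Y\subset X$ lie in the same \textbf{$r$-component} of $Y$ if an $r$-chain in $Y$ joins them. The set $Y$ is \textbf{$(r,D)$-thin} if its $r$-components have diameter at most $D$. It is \textbf{$r$-thin} if this holds for some $D<\infty$.
\end{Definition}

Thinness passes to subsets and to smaller $r$. The next lemma is the standard equivalence of two definitions of asymptotic dimension (see \cite{Grom,BD}), proved here for completeness.

\begin{Lemma}\label{Colors}
$\asdim(X)\le n$ if and only if, for every $r>0$, $X$ is a union of $n+1$ sets that are $r$-thin.
\end{Lemma}

\begin{proof}
If $X$ is a union of $n+1$ sets that are $2\lambda$-thin, then the sets $B(C,\lambda)$, with $C$ running over their $2\lambda$-components, form the required cover.

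Conversely, take such a cover $\UU$ with $\lambda>(n+1)r$. Let $\UU_j(x)$ consist of the members containing the closed ball of radius $jr$ about $x$. The families $\UU_0(x)\supset\dots\supset\UU_{n+1}(x)$ are non-empty and have at most $n+1$ members. Hence the sets $X_j=\{x\mid\UU_j(x)=\UU_{j+1}(x)\}$, $0\le j\le n$, cover $X$. If $x,y\in X_j$ and $d(x,y)\le r$, then $\UU_j(x)=\UU_{j+1}(x)\subset\UU_j(y)$. So each $r$-component of $X_j$ lies in a member of $\UU$.
\end{proof}

\begin{Lemma}\label{Finite}
Suppose $Y\subset X$ is not a union of $n+1$ sets that are $r$-thin. For each $D>0$ and each bounded $B\subset X$, some finite $E\subset Y\setminus B$ is not a union of $n+1$ sets that are $(r,D)$-thin.
\end{Lemma}

\begin{proof}
Otherwise every finite subset of $Y\setminus B$ has a coloring by $0,\ldots,n$ in which no monochromatic $r$-chain has ends more than $D$ apart. By compactness of $\{0,\ldots,n\}^{Y\setminus B}$, so does $Y\setminus B$. Add $Y\cap B$ to one color class. Each $r$-component of the enlarged class is either an old component or lies within $D+r$ of $B$. So all classes are $r$-thin, a contradiction.
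\end{proof}

\section{Intervals as large scale extensors}

In this section we extend real-valued functions by an explicit formula.

\begin{Lemma}\label{Tietze}
Every compact interval is a large scale absolute extensor of $X$.
\end{Lemma}

\begin{proof}
It suffices to extend a slowly oscillating $f\colon A\to[1,2]$ with $A\ne\emptyset$. Put
$$u(x)=\inf_{a\in A}f(a)\bigl(1+d(x,a)\bigr),\qquad v(x)=\inf_{a\in A}\bigl(1+d(x,a)\bigr).$$
Then $u$ is $2$-Lipschitz, $v$ is $1$-Lipschitz, and $v\le u\le2v$. Define $F\colon X\to[1,2]$ as $f$ on $A$ and as $u/v$ elsewhere. Points $a$ with $d(x,a)\ge2v(x)$ affect neither infimum. So, for every $x\in X$, the value $F(x)$ lies between the infimum and the supremum of $f$ on $A\cap B(x,2v(x))$.

Given $R,\epsilon>0$, put $L=1+R+4R/\epsilon$ and suppose $d(x,y)\le R$.

\textbf{Case 1}: $v(x)>L$. Then $x,y\notin A$ and
$$|F(x)-F(y)|\le\frac{|u(x)-u(y)|+F(y)\,|v(y)-v(x)|}{v(x)}\le\frac{4R}{L}\le\epsilon.$$

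\textbf{Case 2}: $v(x)\le L$. Then both $F(x)$ and $F(y)$ lie between the infimum and the supremum of $f$ on $A\cap B(x,2L+3R)$. Since $f$ is slowly oscillating, these differ by at most $\epsilon$ for $x$ outside a bounded set.
\end{proof}

\section{Cubes and colorings}\label{Cubes}

This section contains the two main steps. The first uses colorings to push a function off the origin.

\begin{Proposition}\label{Push}
If $\asdim(X)\le n$, then every bounded slowly oscillating $F\colon X\to\RR^{n+1}$ is a uniform limit of slowly oscillating functions $G\colon X\to\RR^{n+1}$ with $\inf_X\|G\|>0$.
\end{Proposition}

\begin{proof}
Consider the space of bounded slowly oscillating functions $X\to\RR^{n+1}$ with the supremum norm. For $E\subset X$, the functions bounded away from $0$ on $E$ form an open set $O(E)$. We must show that $O(X)$ is dense.

The annuli $\{x\mid(j-1)^2\le d(x,x_0)<j^2\}$, $j\ge1$, about a point $x_0$ split according to the parity of $j$ into two sparse sequences. Now $O(E\cup E')=O(E)\cap O(E')$, and two dense open sets have dense intersection. So it suffices to show that $O(E)$ is dense when $E$ is the union of a sparse sequence $\{E_k\}$.

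Fix $F$ and $\epsilon>0$. Let $r_k$ be the largest integer $r\in[0,k]$ for which there is a decomposition
$$E_k=E_{k,0}\cup\dots\cup E_{k,n}$$
such that $F$ varies by at most $\epsilon$ on each $r$-component of each $E_{k,i}$. The value $r=0$ always qualifies, as $0$-components are points. Any fixed $r$ qualifies for all large $k$: intersect $E_k$ with the sets given by Lemma \ref{Colors}, and apply Lemma \ref{Sparse} to $F$. Thus $r_k\to\infty$.

For each $k$ fix such a decomposition with $r=r_k$. On each $r_k$-component $C$ of $E_{k,i}$ put
$$h_i=\begin{cases}\phantom{-}2\epsilon&\text{if }F_i\ge0\text{ at some point of }C,\\-2\epsilon&\text{otherwise.}\end{cases}$$
Then $|F_i+h_i|\ge\epsilon$ on $\bigcup_kE_{k,i}$. By Lemma \ref{Sparse}, $h_i$ is slowly oscillating on this set. Extend it by Lemma \ref{Tietze} to $h_i\colon X\to[-2\epsilon,2\epsilon]$. The function $G=F+(h_0,\ldots,h_n)$ is within $2\epsilon$ of $F$, and $\|G\|\ge\epsilon$ on $E$.
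\end{proof}

The second step uses a single extension to remove a color. It assumes nothing about $\asdim(X)$.

\begin{Proposition}\label{Drop}
Suppose $S^n$ is a large scale absolute extensor of $X$. For every $r>0$ there is $t>r$ such that any union of $n+2$ subsets of $X$ that are $t$-thin is a union of $n+1$ sets that are $r$-thin.
\end{Proposition}

\begin{proof}
Suppose this fails for $r$. For each $k\ge1$ choose $(r+4k)$-thin sets $Y^k_0,\ldots,Y^k_n,Z^k$ whose union $Y^k$ is not a union of $n+1$ sets that are $r$-thin. Each $B(Y^k_i,2k)$ is $r$-thin, because an $r$-chain in it stays within $2k$ of an $(r+4k)$-chain in $Y^k_i$. Choose $D_k>0$ so that these $n+1$ neighborhoods and $Z^k$ are all $(r,D_k)$-thin.

By Lemma \ref{Finite}, choose successively finite sets
$$E_k\subset Y^k\setminus B(E_1\cup\dots\cup E_{k-1},k)$$
such that $E_k$ is not a union of $n+1$ sets that are $(r,D_k)$-thin. This sequence is sparse. Define $F\colon\bigcup_kE_k\to[-1,1]^{n+1}$ by
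$$F_i(x)=\min\Bigl\{1,\ \frac{\dist(x,Y^k_i)}{k}-1\Bigr\}\qquad(x\in E_k,\ 0\le i\le n).$$
It is $\frac1k$-Lipschitz on $E_k$, hence slowly oscillating by Lemma \ref{Sparse}. By hypothesis there is a slowly oscillating $g\colon X\to S^n$ that agrees with $F$ on $F^{-1}(S^n)$. In particular,
\begin{equation}\label{Faces}
g_i=-1\ \text{ on }E_k\cap Y^k_i,\qquad g_i=1\ \text{ on }E_k\setminus B(Y^k_i,2k).
\end{equation}

Fix $k$ so large that $\|g(x)-g(y)\|\le1$ whenever $x,y\in E_k$ and $d(x,y)\le r$. For $0\le i\le n$ put
$$P_i=\{x\in E_k\mid g_i(x)=-1\},\qquad Q_i=\{x\in E_k\cap Z^k\mid g_i(x)=1\}.$$
The $n+1$ sets $P_i\cup Q_i$ cover $E_k$. Indeed, $E_k\cap Y^k_i\subset P_i$ by \eqref{Faces}, and at each point of $E_k\cap Z^k$ some coordinate of $g$ equals $\pm1$.

By the choice of $k$, no point of $P_i$ is within $r$ of a point of $Q_i$. So an $r$-chain in $P_i\cup Q_i$ stays in $P_i$ or in $Q_i$. But $P_i\subset B(Y^k_i,2k)$ by \eqref{Faces}, and $Q_i\subset Z^k$. Hence every $P_i\cup Q_i$ is $(r,D_k)$-thin, contrary to the choice of $E_k$.
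\end{proof}

\section{Spheres and asymptotic dimension}

We now deduce the theorem of Dydak and Mitra.

\begin{Theorem}\label{Main}
For a metric space $X$ with $\asdim(X)<\infty$ and an integer $n\ge0$, the following conditions are equivalent:
\begin{itemize}
\item[a.] $S^n$ is a large scale absolute extensor of $X$,
\item[b.] $\asdim(X)\le n$.
\end{itemize}
\end{Theorem}

\begin{proof}
a)$\implies$b). Suppose $m=\asdim(X)>n$. Given $r>0$, take $t>r$ from Proposition \ref{Drop}. Write $X$ as a union of $m+1$ sets that are $t$-thin, and replace $n+2$ of them by $n+1$ sets that are $r$-thin. Now $X$ is a union of $m$ sets that are $r$-thin. Lemma \ref{Colors} gives $\asdim(X)\le m-1$, a contradiction.

b)$\implies$a). Let $f\colon A\to S^n$ be slowly oscillating. Lemma \ref{Tietze}, applied to each coordinate, gives a slowly oscillating extension $F\colon X\to[-1,1]^{n+1}$. Proposition \ref{Push} gives a slowly oscillating $G$ and $c>0$ with $\|G(x)-F(x)\|\le\frac14$ and $\|G(x)\|\ge c$ for all $x$. Put
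$$H=\tau F+(1-\tau)G,\qquad\text{where }\tau(x)=\max\{0,\,2\|F(x)\|-1\}.$$
Then $H$ is bounded and slowly oscillating, and $H=f$ on $A$. Where $\tau=0$ we have $\|H\|\ge c$. Where $\tau>0$ we have $\|F\|>\frac12$, so $\|H\|\ge\frac14$. Thus $H$ takes values in a compact subset of $\RR^{n+1}\setminus\{0\}$, and $H/\|H\|\colon X\to S^n$ is a slowly oscillating extension of $f$.
\end{proof}

\begin{Remark}\label{PropertyC}
Finiteness of $\asdim(X)$ can be weakened to \textbf{asymptotic property C} \cite{Dran}: for any $0<r_1<r_2<\cdots$ there is a finite decomposition $X=X_1\cup\dots\cup X_m$ in which $X_j$ is $r_j$-thin. Indeed, assume a) and fix $r_0>0$. Let $r_{j+1}$ be the number $t$ given by Proposition \ref{Drop} for $r=r_j$, and decompose $X$ accordingly. By that proposition and downward induction from $j=m$, the set $\bigcup_{i>j}X_i$ is a union of $n+1$ sets that are $r_j$-thin. The case $j=0$ gives b). We do not decide whether a) implies b) for all metric spaces.
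\end{Remark}

\section{Applications to the Higson corona}

For completeness we derive the results on the corona. The passage is essentially that of \cite[Theorem 7.1]{DM}.

Let $X$ be proper, so that closed bounded sets are compact. Let $h(X)=X\cup\nu(X)$ be its Higson compactification. We use its characteristic property \cite{Kees}: a continuous map from $X$ to a compact metric space extends continuously over $h(X)$ exactly when it is slowly oscillating.

\begin{Proposition}\label{Corona}
For an unbounded proper metric space $X$ and a compact metric ANR $M$, the following conditions are equivalent:
\begin{itemize}
\item[a.] every continuous map from a closed subset of $\nu(X)$ to $M$ extends continuously over $\nu(X)$,
\item[b.] $M$ is a large scale absolute extensor of $X$.
\end{itemize}
\end{Proposition}

\begin{proof}
Embed $M$ in the Hilbert cube $Q$. A function to $Q$ is slowly oscillating exactly when its coordinates are, so Lemma \ref{Tietze}, like Tietze's theorem, holds with target $Q$.

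Every slowly oscillating $F\colon X\to Q$ has a continuous boundary map $F^\nu\colon\nu(X)\to Q$, given by $F^\nu(p)=\lim_{x\to p}F(x)$. To see this, take a locally finite partition of unity $\{\psi_s\}$ subordinate to a cover by balls $B(x_s,1)$. The distance between $F$ and the continuous map $\sum_s\psi_s\,F(x_s)$ tends to $0$ at infinity. So that map is slowly oscillating, and its extension over $h(X)$ provides $F^\nu$.

a)$\implies$b). Extend a slowly oscillating $f\colon A\to M$ to a slowly oscillating $F\colon X\to Q$. Then $F^\nu$ sends $C=\overline A\cap\nu(X)$ into $M$, the closure being taken in $h(X)$. Extend $F^\nu|C$ continuously to $\nu(X)\to M$ and then to $\Phi\colon h(X)\to Q$. By compactness of $h(X)$, we have $\dist(\Phi(x),M)\to0$ as $x\to\infty$ in $X$, and $d_Q(\Phi(a),f(a))\to0$ as $a\to\infty$ in $A$. Put $g=f$ on $A$, and for $x\in X\setminus A$ let $g(x)$ be a point of $M$ nearest to $\Phi(x)$. The distance between $g$ and $\Phi|X$ tends to $0$ at infinity, so $g$ is slowly oscillating.

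b)$\implies$a). Let $C\subset\nu(X)$ be closed, and extend a continuous $\phi\colon C\to M$ to a continuous $\Phi\colon h(X)\to Q$. Let $\rho\colon N\to M$ be a retraction of a compact neighborhood $N$ of $M$ in $Q$. The function $\rho\circ\Phi$ is slowly oscillating on $X\cap\Phi^{-1}(N)$, so it has a slowly oscillating extension $g\colon X\to M$. Since $\Phi^{-1}(N)$ is a neighborhood of $C$, the map $g^\nu\colon\nu(X)\to M$ extends $\phi$.
\end{proof}

Alexandroff's theorem \cite[Theorem 3.2.10]{Eng} says that a normal space has covering dimension at most $n$ exactly when all continuous maps from its closed subsets to $S^n$ extend continuously over it. Combining it with Proposition \ref{Corona} for $M=S^n$ and Theorem \ref{Main}, we obtain the following.

\begin{Corollary}[\cite{DKU} and \cite{Dran}]
Every unbounded proper metric space $X$ satisfies $\dim\nu(X)\le\asdim(X)$, with equality if $\asdim(X)<\infty$.
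\end{Corollary}

By Remark \ref{PropertyC}, equality also holds if $X$ has asymptotic property C.

\end{document}
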